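\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{SHARP SOBOLEV EXPONENTS\\ IN GEOMETRIC HAMILTON--JACOBI THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The geometric Hamilton--Jacobi theorem characterizes, by a first-order equation, the smooth sections of phase space along which every integral curve lifts to a motion. We determine the Sobolev spaces $W^{1,p}$ in which it remains true, without assuming that the section is closed or the Hamiltonian convex. For Hamiltonian systems with $n\ge2$ degrees of freedom it holds exactly when $p\ge\max\{2n-2,3n/2\}$, and for arbitrary, possibly singular, Lagrangians exactly when $p\ge2n$. For regular Lagrangians it holds when $p\ge\max\{2n-2,(3n-1)/2\}$, which is optimal for every $n\ne4$. Invariance of the image of the section needs only $p\ge n$. The main counterexample is a self-similar solution for the free particle.
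\end{abstract}

\noindent
{\sl Key words}: Hamilton--Jacobi equation, Lagrangian system, Hamiltonian system, Sobolev vector field, fibration by lines.

\noindent
{\sl Mathematics Subject Classification (2020)}: 70H20, 70G45, 35F21, 34A12, 46E35

\section{Introduction}

Hamilton--Jacobi theory collects motions of a mechanical system into the flow of a vector field on its configuration space $Q$. The differentiability of this field is easily lost. When neighbouring motions touch without crossing, the field stays continuous but its derivatives become unbounded. It may then have several integral curves through one point, and it is no longer clear that all of them are motions.

For smooth fields the question was settled by Cari\~nena, Gr\`acia, Marmo, Mart\'{\i}nez, Mu\~noz-Lecanda and Rom\'an-Roy \cite[Theorems 1, 2 and 4]{HJ}. The integral curves of $X$ solve the Euler--Lagrange equations of $L$ precisely when
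\begin{equation}\label{eqL}
i(X)(X^*\omega_L)=d(X^*E_L).
\end{equation}
Likewise, a 1-form $\alpha$ carries the integral curves of $X=\mathcal FH\circ\alpha$ to solutions of the Hamilton equations precisely when
\begin{equation}\label{eqH}
i(X)\,d\alpha=-d(\alpha^*H).
\end{equation}
We call these equivalences the Hamilton--Jacobi theorem. The form $\alpha$ need not be closed. In \cite{HJ} the Lagrangian is regular, or singular of constant rank without secondary constraints. Later work covers other singular systems \cite{K,LOS} and general dynamical systems \cite{Str}; see the survey \cite{RR}. In all of it the sections are smooth.

Rough solutions have been studied for particular equations. For Tonelli Hamiltonians, $C^1$ solutions of $H(q,dW)=E$ are $C^{1,1}$ \cite{Fa}. Almost everywhere solutions of class $W^{2,n}$ are viscosity solutions \cite{Li}. Characteristics of continuous solutions of scalar balance laws in one space variable are treated in \cite{Da}, and Sobolev solutions of the planar eikonal equation in \cite{DI}. These results rely on a scalar unknown, and most of them on convexity or low dimension as well. None of these is available for \eqref{eqL} and \eqref{eqH}.

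Both equations make sense almost everywhere for sections of class $W^{1,p}$. Our main result, Theorem~\ref{main}, gives the least $p$ for which the Hamilton--Jacobi theorem holds when $\dim Q=n$:
\begin{center}
\begin{tabular}{l|cccc}
 & $n=2$ & $n=3$ & $n=4$ & $n\ge5$\\ \hline
Hamiltonian systems & $3$ & $9/2$ & $6$ & $2n-2$\\
arbitrary Lagrangians & $4$ & $6$ & $8$ & $2n$\\
regular Lagrangians & $5/2$ & $4$ & between $11/2$ and $6$ & $2n-2$
\end{tabular}
\end{center}
The exponent $2n$ corresponds to H\"older continuity of order $1/2$, which is what a direct commutator estimate in the style of \cite{DL,CET} requires. The first and third rows lie strictly below it. For instance, $W^{1,5/2}(\R^2)$ gives only the H\"older exponent $1/5$. We also show that, for a regular Lagrangian, a solution of class $W^{1,n}$ is automatically continuous and has invariant image (Theorem~\ref{thinv}). Invariance of the image and the lifting of all integral curves, which are equivalent in \cite{HJ}, thus have different thresholds.

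To prove invariance we regard a Sobolev graph as a current without boundary \cite{GMS}, as is done for developability problems in \cite{JP}. The main counterexample uses the known description of fibrations by lines through maps without real eigenvalues \cite{OT,Ha}, and Minty's extension of monotone maps \cite{Mi}. Rough fields with non-unique integral curves have been constructed before \cite{BF,PS}. The difficulty here is that the field must also be constant along a family of straight lines filling the space.

Section~\ref{sob} states the problem and proves the positive results. Section~\ref{rest} gives two Lagrangian counterexamples at a zero of $X$, and Section~\ref{free} constructs the counterexample for the free particle.

\paragraph{Notation:}
The manifold $Q$ has dimension $n\ge2$, and the functions $L$ on $TQ$ and $H$ on $T^*Q$ are smooth. As in \cite{HJ}, $\theta_L$ and $\omega_L=-d\theta_L$ are the Cartan forms, $E_L$ is the energy, $\mathcal FH$ is the fibre derivative, and $Z_H$ and $\Gamma_L$ (for regular $L$) are the dynamical vector fields. For $1\le p<\infty$, a section is \emph{of class $W^{1,p}$} if its components are locally bounded and belong to $W^{1,p}_{\rm loc}$. We put $X^*\omega_L=-d(X^*\theta_L)$. Integral curves are $C^1$ and defined on open intervals. The letters $c$, $C$ denote positive constants.

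\section{The Hamilton--Jacobi problem for Sobolev sections}\label{sob}

\subsection{Statement of the problem}

\paragraph{Generalized Hamilton--Jacobi problem.}
{\it A continuous vector field $X$ is a solution for $L$ if all its integral curves satisfy the Euler--Lagrange equations. A continuous $1$-form $\alpha$ is a solution for $H$ if $\alpha\circ\gamma$ is an integral curve of $Z_H$ whenever $\gamma$ is an integral curve of $X=\mathcal FH\circ\alpha$.}

\medskip
This is the definition of \cite{HJ}, with smoothness replaced by continuity.

\paragraph{Coordinate expressions}
Write $(q,v)$ and $(q,\xi)$ for natural coordinates on $TQ$ and $T^*Q$. In the Lagrangian case put $\alpha=L_v(q,X)$ and $F=L_q(q,X)$. In the Hamiltonian case put $F=-H_q(q,\alpha)$. By the chain rule for Sobolev maps, both \eqref{eqL} and \eqref{eqH} read
\begin{equation}\label{pde}
D\alpha\cdot X=F\qquad\text{almost everywhere.}
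\end{equation}
The generalized problem asks that, along every integral curve $\gamma$ of $X$,
\begin{equation}\label{ode}
\frac{d}{dt}\,\alpha(\gamma(t))=F(\gamma(t)).
\end{equation}

Hamiltonians and regular Lagrangians can be treated together. Let $(\sigma,Z)$ stand for $(\alpha,Z_H)$ or $(X,\Gamma_L)$. Since the Legendre map of a regular Lagrangian is a local diffeomorphism, \eqref{pde} is equivalent to
\begin{equation}\label{rel}
Z\circ\sigma=T\sigma\circ X\qquad\text{almost everywhere,}
\end{equation}
and \eqref{ode} says that $\sigma\circ\gamma$ is an integral curve of $Z$.

\paragraph{Example 1}
On $T^*\R^n$ take
\[
H=|\xi|^2\xi_1-q^1,\qquad \alpha=d\bigl(\tfrac34|q|^{4/3}\bigr)=|q|^{-2/3}\,q\cdot dq .
\]
The form $\alpha$ is continuous, and of class $W^{1,p}$ for $p<3n/2$. It satisfies \eqref{eqH}, since $d\alpha=0$ and $\alpha^*H=0$. As $X(0)=0$, the constant curve at the origin is an integral curve of $X$. It violates \eqref{ode}, because $F=(1,0,\dots,0)$.

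\subsection{Invariance of the image}

\begin{proposition}\label{inv}
Consider a Hamiltonian system or a regular Lagrangian one. If a continuous section $\sigma$ of class $W^{1,n}$ satisfies \eqref{rel}, then ${\rm Im}\,\sigma$ is invariant under the flow of $Z$.
\end{proposition}

\begin{proof}
We first derive an identity that does not use continuity. Work in a chart containing the closures of the concentric balls $U_k$ of radii $k=1,\dots,4$. Write the section as $G(q)=(q,\sigma(q))$, with $\sigma$ Borel and $|\sigma|\le K$ on $U_4$. Cut $Z$ off outside a neighbourhood of $\overline{U_4}\times\{|\xi|\le K\}$, so that it has a global flow $\phi_t$ on $\R^{2n}$. We only use times so small that $\phi_t$ moves points by less than $1$ and agrees with the original flow on that set.

Let $\beta$ be a smooth $n$-form with compact support in $U_4\times\R^n$. Then $\int G^*d(i(Z)\beta)=0$. Indeed, this holds for the mollifications of $\sigma$ by Stokes' theorem, and the minors of their differentials converge in $L^1_{\rm loc}$. Moreover $G^*(i(Z)d\beta)=0$ almost everywhere, because by \eqref{rel} the vector $Z\circ G$ is a linear combination of $\partial_1G,\dots,\partial_nG$. Hence $\int G^*\mathcal L_Z\beta=0$.

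It follows that $\int G^*\phi_t^*\beta$ is independent of $t$ when $\beta$ is supported in $U_3\times\R^n$. Take $\beta=\psi\,dq^1\wedge\dots\wedge dq^n$. Let $\Phi_t$ be the $q$-component of $\phi_t\circ G$, and $J_t=\det D\Phi_t$. Then
\begin{equation}\label{cur}
\int_{U_4}\psi(\phi_t(G(q)))\,J_t(q)\,dq=\int_{U_4}\psi(G(q))\,dq .
\end{equation}
This is an equality of finite measures, so it holds for every bounded Borel function $\psi$ vanishing outside $U_3\times\R^n$.

Now let $\sigma$ be continuous and $q\in U_3$. The right-hand side of \eqref{cur} is positive when $\psi$ is the indicator function of any small neighbourhood of $G(q)$. Thus $G(q)$ lies in the closure of $\phi_t(G(U_4))$, and therefore $\phi_{-t}(G(q))\in G(U_4)$. So the set of times at which a trajectory of $Z$ lies in ${\rm Im}\,\sigma$ is open. It is also closed.
\end{proof}

The next theorem uses two classical facts about a map $\Phi\in W^{1,n}_{\rm loc}(U;\R^n)$, where $U\subset\R^n$ is open; see \cite[Chapter 2]{HK}. If $\det D\Phi>0$ almost everywhere, then $\Phi$ has a continuous representative (Vodop'yanov and Gol'dshtein). If $\Phi$ is a homeomorphism onto its image, then it is differentiable almost everywhere (V\"ais\"al\"a).

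\begin{theorem}\label{thinv}
Let $L$ be regular. A vector field $X$ of class $W^{1,n}$ satisfies \eqref{eqL} almost everywhere if, and only if, it has a continuous representative whose image is invariant under $\Gamma_L$. The exponent $n$ cannot be lowered.
\end{theorem}

\begin{proof}
Assume \eqref{eqL}, and keep the preceding notation. For a Borel set $E\subset U_2$, apply \eqref{cur} to the indicator function of $\phi_t(E\times\R^n)$. This gives
\[
\int_EJ_t\,dq=|\Phi_{-t}^{-1}(E)| .
\]
So $J_t\ge0$ almost everywhere in $U_2$, and null subsets of $U_2$ have null preimages under $\Phi_{\pm t}$. Next apply \eqref{cur}, at time $-t$, to the indicator function of $(U_3\times\R^n)\setminus\phi_{-t}(G(U_4))$. For almost every $q\in U_3$ we find $\phi_t(G(q))=G(\Phi_t(q))$, and hence $\Phi_{-t}(\Phi_t(q))=q$.

For $E=\{q\in U_2:J_t(q)=0\}$, the set $E'=\Phi_{-t}^{-1}(E)$ is null. Then so is $\Phi_t^{-1}(E'\cap U_2)$, which contains almost every point of $E\cap U_1$. Therefore $J_t>0$ almost everywhere in $U_1$, and $\Phi_t$ has a continuous representative there.

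Since $\Gamma_L$ is a second-order equation, the $q$-component of $\phi_t(q,v)$ is $q+tv+O(t^2)$ in the $C^1$ norm, for $q\in U_1$ and $|v|\le K$. For a fixed small $t>0$ we obtain
\[
\tfrac t2\,|X(q)-X(q')|\le|\Phi_t(q)-\Phi_t(q')|+2|q-q'| .
\]
So $X$ has a continuous representative, and Proposition~\ref{inv} applies.

Conversely, let $X$ be continuous with invariant image. Then $\Phi_t$ is a homeomorphism of class $W^{1,n}$ on $U_1$, so it is differentiable almost everywhere. By the implicit function theorem $X(q)$ is a smooth function of $(q,\Phi_t(q))$, so $X$ is differentiable almost everywhere too. Differentiating $G(\Phi_s(q))=\phi_s(G(q))$ at $s=0$ gives \eqref{rel}.

Finally, $X=q/|q|$ satisfies \eqref{eqL} for $L=\frac12|v|^2$. It is of class $W^{1,p}$ for all $p<n$ and has no continuous representative.
\end{proof}

\subsection{Integral curves}

Invariance provides one integral curve through each point that is a motion. We must now exclude any others.

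\begin{proposition}\label{comm}
Consider any Lagrangian or Hamiltonian system, and a continuous section of class $W^{1,p}$ satisfying \eqref{pde}. Let $\gamma$ be an integral curve of $X$. If $p\ge2n$, then \eqref{ode} holds. If $p\ge2n-2$, then \eqref{ode} holds wherever $\dot\gamma\ne0$.
\end{proposition}

\begin{proof}
Restrict $\gamma$ to a compact interval $I$ mapped into a chart. In the first case put $\nu=n$. In the second put $\nu=n-1$, and take $I$ so short that $\gamma$ is bi-Lipschitz on it. Let $N_\eps$ be the $\eps$-neighbourhood of $\gamma(I)$, let $B$ be the unit ball, and let $\|\cdot\|$ be the $L^p$ norm in $(t,y)\in I\times B$. For $0<\lambda\le\eps$ and any function $g$,
\[
\|g(\gamma(t)+\lambda y)\|^p=\lambda^{-n}\int|g(q)|^p\,\bigl|\{t\in I:|\gamma(t)-q|<\lambda\}\bigr|\,dq
\le C\lambda^{-\nu}\int_{N_\eps}|g|^p .
\]
Apply this to $DX$ and integrate in $\lambda$. Since $p>\nu$, Minkowski's inequality gives
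\[
\|X(\gamma(t)+\eps y)-X(\gamma(t))\|\le C\eps^{1-\nu/p}\|DX\|_{L^p(N_\eps)},
\]
first for smooth maps in place of $X$, and then for $X$ by approximation.

Write $g_\eps(q)=\int_B\varrho(y)g(q+\eps y)\,dy$, where $\varrho$ is a mollifier. By \eqref{pde},
\[
\frac d{dt}\alpha_\eps(\gamma)-F_\eps(\gamma)=\int_B\varrho(y)\,D\alpha(\gamma+\eps y)\cdot\bigl[X(\gamma)-X(\gamma+\eps y)\bigr]\,dy .
\]
As $p\ge2$, the norm of the right-hand side in $L^1(I)$ is at most
\[
C\eps^{1-2\nu/p}\,\|DX\|_{L^p(N_\eps)}\|D\alpha\|_{L^p(N_\eps)} .
\]
This tends to zero, because $p\ge2\nu$ and $|N_\eps|\to0$. Since $\alpha_\eps\to\alpha$ and $F_\eps\to F$ locally uniformly, we obtain the integrated form of \eqref{ode}.
\end{proof}

At the zeros of $X$ we use the dynamics instead.

\begin{proposition}\label{zero}
Let $\sigma$ be a continuous section of class $W^{1,p}$ satisfying \eqref{rel}. Assume $p\ge3n/2$ in the Hamiltonian case, and $p\ge(3n-1)/2$ in the regular Lagrangian case. If $X(q_0)=0$, then $Z$ vanishes at $\sigma(q_0)$.
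\end{proposition}

\begin{proof}
Suppose not, and take $q_0=0$. Then $Z=(0,A)$ at that point, with $A\ne0$. By Proposition~\ref{inv} the trajectory through it stays in ${\rm Im}\,\sigma$. Its projection $q(t)$ therefore satisfies
\[
q(t)=\tfrac12t^2e+O(t^3),\qquad \sigma(q(t))=\sigma(0)+tA+O(t^2),
\]
for some vector $e$.

The case $e=0$ can only occur for a Hamiltonian system, since $e=A$ for a second-order equation. Then $1-n/p\ge1/3$, and Morrey's inequality gives
\[
|\sigma(q)-\sigma(0)|\le C|q|^{1-n/p}\|D\sigma\|_{L^p(B_{2|q|})}=o(|q|^{1/3}).
\]
At $q=q(t)$ this is $o(t)$, a contradiction.

If $e\ne0$, choose linear coordinates with $e=(1,0,\dots,0)$. For small $h>0$ the curve meets the hyperplane $q^1=h$ at two times $\pm\sqrt{2h}+O(h)$. The two points are at distance $O(h^{3/2})$, while the values of $\sigma$ at them differ by at least $ch^{1/2}$. Morrey's inequality in dimension $n-1$ yields, for almost every small $h$,
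\[
h^{p/2}\le C\,h^{\frac32(p-n+1)}\int_{\{q^1=h\}\cap U}|D\sigma|^p ,
\]
where $U$ is a fixed small neighbourhood of $0$. The integral is thus at least $c\,h^{\frac32(n-1)-p}\ge c/h$. This contradicts $D\sigma\in L^p(U)$.
\end{proof}

We say that the Hamilton--Jacobi theorem \emph{holds in $W^{1,p}$} for a class of systems if the following is true for each of them: a continuous section of class $W^{1,p}$ solves the generalized Hamilton--Jacobi problem if, and only if, it satisfies \eqref{eqL}, respectively \eqref{eqH}, almost everywhere.

\begin{theorem}\label{main}
Fix $n=\dim Q\ge2$.
\begin{enumerate}
\item For Hamiltonian systems, the Hamilton--Jacobi theorem holds in $W^{1,p}$ if, and only if, $p\ge\max\{2n-2,\,3n/2\}$.
\item For arbitrary Lagrangians it holds if, and only if, $p\ge2n$. The same is true for the unconstrained singular Lagrangians of \cite{HJ}.
\item For regular Lagrangians it holds if $p\ge\max\{2n-2,\,(3n-1)/2\}$. This condition is necessary when $n\ne4$. When $n=4$, it is necessary that $p\ge11/2$.
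\end{enumerate}
\end{theorem}

\begin{proof}
Assume the stated sufficient condition. In each case $p>n$, so $\alpha$ is differentiable almost everywhere. By Peano's theorem an integral curve of $X$ passes through every point. Hence \eqref{ode} implies \eqref{pde}.

Conversely, assume \eqref{pde}. In case 2 we apply Proposition~\ref{comm}. In cases 1 and 3, let $\gamma$ be an integral curve of $X$. If it is constant, then $\sigma\circ\gamma$ is an integral curve of $Z$ by Proposition~\ref{zero}. Otherwise let $I$ be a component of $\{\dot\gamma\ne0\}$. By Proposition~\ref{comm}, $\sigma\circ\gamma$ is a nonconstant integral curve of $Z$ on $I$. If $I$ had an endpoint in the domain of $\gamma$, this curve would reach a zero of $Z$ in finite time, by Proposition~\ref{zero}. That is impossible, as $Z$ is smooth. So $I$ is the whole domain.

Necessity follows from four counterexamples. Example 1 gives $p\ge3n/2$ in case 1. Examples 2 and 3 below give $p\ge2n$ in case 2 and $p\ge(3n-1)/2$ in case 3. For $n\ge5$, Theorem~\ref{thfree} gives $p\ge2n-2$ in cases 1 and 3. It remains to note that $3n/2\ge2n-2$ for $n\le4$, and $(3n-1)/2\ge2n-2$ for $n\le3$.
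\end{proof}

\section{Two Lagrangian examples}\label{rest}

In both examples $Q=\R^n$, and $X$ is a continuous solution of \eqref{eqL} with $X(0)=0$. The constant curve at the origin is then an integral curve of $X$, but it is not a motion.

\paragraph{Example 2}
Let $L=\frac12(v^1)^2+q^1$. Its Hessian has constant rank, and $v^i\,\partial/\partial q^i+\partial/\partial v^1$ is a global second-order solution of the dynamical equation. So $L$ is unconstrained in the sense of \cite[Assumption 1]{HJ}. Equation \eqref{pde} reduces to $X^j\partial_jX^1=1$.

The function $f=|q|^{-1/2}q^2$, where $q^2$ is the second coordinate, satisfies $\partial_2f\ge\frac12|q|^{-1/2}$. Put
\[
X=\Bigl(f,\ \frac{1-f\,\partial_1f}{\partial_2f},\ 0,\dots,0\Bigr).
\]
This solves the equation. It is homogeneous of degree $1/2$ and smooth away from the origin, so it is of class $W^{1,p}$ for $p<2n$.

\paragraph{Example 3}
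With coordinates $(x,y,z)\in\R\times\R\times\R^{n-2}$, consider the hyper-regular Lagrangian
\[
L=\dot x\dot y-\tfrac16\dot x^3+y+\tfrac12|\dot z|^2 .
\]
Its equations of motion say that $\ddot x=1$ and that $\dot y-\dot x^2/2$ and $\dot z$ are constant. Put $w(a,z)=\frac14(a^6+|z|^4)^{1/6}$, so that $|w_a|\le1/4$. The curves
\[
\tau\longmapsto\Psi(\tau,a,z)=\bigl(a+\tfrac12\tau^2,\ w(a,z)\,\tau+\tfrac16\tau^3,\ z\bigr)
\]
are motions. For fixed $(x,z)$ the second component is $Y(\tau)=\tau\,w(x-\tau^2/2,z)+\tau^3/6$. Writing $\rho^2=w+\tau^2$, we have
\[
\rho^2/4\le Y'=w-\tau^2w_a+\tau^2/2\le\rho^2 .
\]
Thus $\Psi$ is a homeomorphism of $\R^n$, with Jacobian $\pm Y'$ where $w\neq0$.

Define $X=(\tau,\,w+\tau^2/2,\,0)\circ\Psi^{-1}$. It is continuous. Outside the cusp $\Psi(\R\times\{0\})$ it is smooth and satisfies \eqref{eqL}. Implicit differentiation gives $|DX|\le C(\rho^{-2}+\rho^{-1}|w_z|)$ on bounded sets, so that locally
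\[
\int|DX|^p\le C\int\bigl(\rho^{2-2p}+\rho^{2-p}|w_z|^p\bigr)\,d\tau\,da\,dz .
\]

Let $p<(3n-1)/2$, and give $\tau,a,z$ the weights $1,2,3$. The term containing $w_z$ is absent if $n=2$. If $n\ge3$, then $|w_z|^p$ is homogeneous of degree $-p$ in the variables $(a,z)$, whose total weight is $3n-4>p$. So the integrand is locally integrable away from the origin. It is homogeneous of degree $2-2p$ in variables of total weight $3n-3>2p-2$, so it is integrable near the origin as well. The cusp meets each line parallel to a coordinate axis in at most two points. Hence $X$ is of class $W^{1,p}$.

\section{The free particle}\label{free}

\begin{theorem}\label{thfree}
Let $n\ge5$ and $p<2n-2$. There is a continuous, nowhere vanishing vector field $X$ of class $W^{1,p}$ on $\R^n$ which satisfies $DX\cdot X=0$ almost everywhere and has an integral curve that is not a straight line.
\end{theorem}

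The equation is \eqref{pde} for $L=\frac12|v|^2$ and for $H=\frac12|\xi|^2$. Put $m=n-1$. We may assume $5<p<2m$. We use coordinates $(t,x,y)\in\R\times\C^2\times\R^{m-4}$ and look for $X=(1,u,0)$, where $u$ takes values in $\C^2$. The equation becomes
\begin{equation}\label{bur}
\partial_tu+D_xu\cdot u=0 .
\end{equation}

The linear solution $u_0=(i+t)^{-1}x$ is tangent to the lines $x=(i+t)v$. To pass from one of these lines to another, a curve has to jump. We shall modify $u_0$ so that one jump can be replaced by a chain of smaller jumps, each occurring in an affine copy of $u_0$, and then iterate.

\subsection{Positive maps of the plane}

Call a Lipschitz map $h$ from a subset of $\C=\R^2$ to $\C$ \emph{positive}, with constant $c>0$, if
\[
\det\bigl(z-z',\,h(z)-h(z')\bigr)\ge c\,|z-z'|^2\qquad\text{for all }z,z'.
\]
On the whole plane this is equivalent to $\det(\zeta,Dh\,\zeta)\ge c|\zeta|^2$ for all $\zeta$, almost everywhere. The map $z\mapsto iz$ is positive, and so are convex combinations of positive maps. Write $h+t$ for the map $z\mapsto h(z)+tz$. Using positivity for bounded $t$ and the Lipschitz bound for large $t$, we get
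\begin{equation}\label{low}
|(h+t)(z)-(h+t)(z')|\ge c'(1+|t|)\,|z-z'|\qquad(t\in\R).
\end{equation}

\begin{proposition}\label{glue}
Let $h,k$ be positive on $\C$, the first with constant $c$, and let $|k-h|\le\mu$ on a set $E$, where $\mu>0$. Then some positive map on $\C$ equals $k$ on $E$ and equals $h$ on $\{h=k\}\cup\{\dist(\cdot,E)\ge2\mu/c\}$.
\end{proposition}

\begin{proof}
The prescribed map is positive. Only pairs with $z\in E$ and $\dist(z',E)\ge2\mu/c$ need to be checked. For them, replacing $h(z)$ by $k(z)$ changes the increment by at most $\frac c2|z-z'|$.

Now we argue as in \cite{Mi}. For the increments of a map $g$,
\[
|\Delta z+i\lambda\,\Delta g|^2=|\Delta z|^2-2\lambda\det(\Delta z,\Delta g)+\lambda^2|\Delta g|^2 .
\]
So $g$ is positive exactly when $z+i\lambda g(z)$ has Lipschitz constant less than $1$ for some $\lambda>0$. By Kirszbraun's theorem such a map extends to $\C$ with the same Lipschitz constant.
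\end{proof}

A \emph{$\mu$-cutoff} is a smooth function $\chi\colon[0,\infty)\to[0,1]$ with compact support, equal to $1$ near $0$, such that $|s\chi'(s)|\le\mu$. Slowly varying functions of $\log s$ give $\mu$-cutoffs for every $\mu>0$, with support as small as we wish.

\subsection{The elementary step}

Write $v=(z,w)\in\C^2$, with $z=z_1+iz_2$ and $w=w_1+iw_2$. Put $e=(1,0)$ and $\delta(z_1)=\min\{z_1,1-z_1\}$. For $\Lambda\ge10$ consider the open set
\[
P=\{0<z_1<1,\ |z_2|<\Lambda,\ |w|<\delta(z_1)\},
\]
whose boundary contains $0$ and $e$.

\begin{proposition}\label{step}
There exist $\Lambda$, a Euclidean norm $\|\cdot\|$ on $\C^2=\R^4$, maps $f^\theta\colon\C^2\to\C^2$ which are jointly Lipschitz in $\theta\in[0,2]$ and $v$, invertible real affine maps $a_j(v)=c_j+A_jv$, and numbers $s_j\in\R$, $r_j>0$, $\ell_j\in(0,\frac12]$, for $j=1,\dots,M$, with the following properties. We write $f=f^2$.
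\begin{enumerate}
\item[(a)] $f^\theta(v)=iv$ if $\theta=0$ or $v\notin P$. For all $\theta,t,v,v'$,
\[
|(f^\theta+t)(v)-(f^\theta+t)(v')|\ge c(1+|t|)\,|v-v'| .
\]
\item[(b)] The sets $a_j(P)$ are disjoint subsets of $P$. Moreover $c_1=0$ and $a_j(e)=c_{j+1}$, where $c_{M+1}=e$.
\item[(c)] $f(a_j(v))=f(c_j)+A_j(-s_j+ir_j)v$ for $v\in\overline P$.
\item[(d)] The intervals $T_j=[s_j-10r_j,s_j+10r_j]$ are disjoint, in increasing order, and contained in $[-6,6]$.
\item[(e)] $\|A_j\|\le\frac12$, and the maps $R_j=\diag(A_j/\ell_j,{\rm Id})$ of the orthogonal sum $\C^2\oplus\R^{m-4}$ satisfy
\[
\Theta:=\sum_j\bigl(\|R_j\|\,\|R_j^{-1}\|\bigr)^p\,|\det R_j|\;\ell_j^{\,m}\,r_j^{\,m+1-p}<1 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
There are three parameters, chosen in this order: a small $\eps\le1/200$, a large multiple $N$ of $4$, and a small $\eta\le\min\{\eps,N^{-2}\}$. A constant is called \emph{absolute} if it depends on none of them.

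\medskip
\emph{Step 1: two piecewise affine maps.}
Suppose that $[0,1]$ is divided into consecutive intervals $I_j$ of lengths $\ell_j$, carrying data $(s_j,r_j)$ with $r_j>0$ and
\begin{equation}\label{mom}
\sum\ell_js_j=0,\qquad\sum\ell_j(s_j^2+r_j^2)=1 .
\end{equation}
Then there is a Lipschitz function $\phi$, vanishing outside $(0,1)$, with $\phi'=-2s_j+i(s_j^2+r_j^2-1)$ on $I_j$. Over $I_j$ the map $iz+\phi(z_1)$ has differential
\begin{equation}\label{conj}
\begin{pmatrix}-2s_j&-1\\ s_j^2+r_j^2&0\end{pmatrix}=K_j\,(-s_j+ir_j)\,K_j^{-1},
\qquad K_j=\begin{pmatrix}1&0\\-s_j&r_j\end{pmatrix}.
\end{equation}
The associated quadratic form is $(s_j\zeta_1+\zeta_2)^2+r_j^2\zeta_1^2$, so the map is positive.

Let $h_0$ be the map obtained from three intervals of lengths $\eps$, $1-2\eps$, $\eps$ with data $(-5,\frac1{10})$, $(0,\bar r)$, $(5,\frac1{10})$. Here \eqref{mom} determines $\bar r^2\in[\frac34,1]$. The map $h_0$ is positive with an absolute constant, and $|h_0(z)-iz|\le C\delta(z_1)$ for $0<z_1<1$, with $C$ absolute.

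To define $h_1$, keep the two \emph{end} intervals and their data. Divide the middle one into $2N+1$ intervals, alternately \emph{short}, of length $\eta$, and \emph{long}, of a common length $\ell$. The first and last are short. Give them, in order, the data
\[
(\kappa k/N,\ r),\qquad k=-N,\dots,N,\qquad r=\kappa/(25N).
\]
The first equation in \eqref{mom} holds by symmetry, and the second determines $\kappa>0$. Since $\kappa\to\sqrt3\,\bar r$ as $N\to\infty$, we have $1\le\kappa\le2$ and $\frac1{2N}\le\ell\le\frac1N$ for large $N$. From now on $I_j,\ell_j,s_j,r_j$ refer to this partition, with $M=2N+3$. Property (d) is then clear.

We have $h_1=h_0$ unless $\eps<z_1<1-\eps$, and $|h_1-h_0|$ has an absolute bound. The polygon with vertices
\[
z^0=0,\qquad z^j=z^{j-1}+\ell_j(1-is_j)
\]
ends at $z^M=1$ and lies in $|z_2|\le5$.

\medskip
\emph{Step 2: the first component of $f$.}
By Proposition~\ref{glue} there is a positive map $\tilde h$ equal to $h_1$ for $|z_2|\le10$, and equal to $h_0$ outside the rectangle $(\eps,1-\eps)\times(-\Lambda_0,\Lambda_0)$, with $\Lambda_0>10$ absolute. Let $\chi$ be a $\mu$-cutoff supported in $[0,1)$ and equal to $1$ on $[0,2\beta]$. Put
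\[
h^*(z,w)=iz+\chi(|z_2|/\Lambda)\,\chi\bigl(|w|/\delta(z_1)\bigr)\,(h_0(z)-iz),
\]
the last term being zero for $z_1\notin(0,1)$. This map is Lipschitz. Its differential in $z$ is a convex combination of $i$ and $Dh_0$, up to an error of at most $C\mu+C\|\chi'\|_\infty/\Lambda$. We can therefore fix absolute $\mu$, $\chi$, $\beta$, and then an absolute $\Lambda\ge\Lambda_0/(2\beta)$, so that $h^*(\cdot,w)$ is positive uniformly in $w$.

Let $\varphi$ be Lipschitz with values in $[0,1]$, equal to $1$ on $[0,\beta\eps]$ and to $0$ on $[2\beta\eps,\infty)$. Define
\[
h(z,w)=h^*(z,w)+\varphi(|w|)\,(\tilde h(z)-h_0(z)).
\]
For $z$ in the rectangle and $|w|<2\beta\eps$ we have $h^*=h_0$, so $h=(1-\varphi)h_0+\varphi\tilde h$. Elsewhere $h=h^*$. Hence $h(\cdot,w)$ is uniformly positive. Moreover $h=iz$ outside $P$, and
\begin{equation}\label{U}
h(z,w)=h_1(z)\quad\text{on}\quad U=\bigl\{0<z_1<1,\ |z_2|<10,\ |w|<\beta\min\{\delta(z_1),\eps\}\bigr\}\subset P .
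\end{equation}

\medskip
\emph{Step 3: the second component of $f$.}
Assign to the long intervals the signs $\varsigma_j=+1,-1,-1,+1$, repeated periodically, and put $\varsigma_j=0$ for the other intervals. Let $b$ be a small absolute multiple of $\eps$, and put
\[
w^j=br(\varsigma_1+\dots+\varsigma_j),\qquad \mathcal D=\{|w|\le b(\Lambda+2)\}\subset\{|w|<\beta\eps\}.
\]
Then $w^0=w^M=0$. Along the long intervals, $w^j/(br)$ runs periodically through $1,0,-1,0$.

For long $I_j$ consider the positive linear map
\begin{equation}\label{Bj}
B_j=\begin{pmatrix}-s_j&-r^2\\1&-s_j\end{pmatrix}=\diag(r,1)\,(-s_j+ir)\,\diag(r,1)^{-1}.
\end{equation}
Define affine maps $g_j$ with linear parts $B_j$ by requiring that the first vanish at $0$ and that $g_{j+2}(w^j)=g_j(w^j)$. Then $g_{j+2}(0)-g_j(0)=2\kappa w^j/N$. So $|g_j(0)|\le b$, and the last of these maps also vanishes at $0$. Thus $|g_j(w)-iw|\le Cb$ on $\mathcal D$, with $C$ absolute. If $b/\eps$ is small enough, Proposition~\ref{glue} gives positive maps $\tilde g_j$ equal to $g_j$ on $\mathcal D$ and to $iw$ for $|w|\ge\beta\eps$.

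Let $g^*(z_1,w)$ equal $\tilde g_j(w)$ over each long interval and $iw$ for $z_1\notin(\eps,1-\eps)$. Over the short intervals, interpolate linearly in $z_1$. If $I_j$ is a short or an end interval, the matching conditions give
\[
g^*(z_1,w)={\rm const}+B(z_1)(w-w^j)\qquad(z_1\in I_j,\ w\in\mathcal D).
\]
Here $B(z_1)$ is a convex combination of $i$ and the maps \eqref{Bj}, and $B(z_1)=i$ over the end intervals. Over each such $I_j$ add to $g^*$ the Lipschitz term
\[
\chi_j\bigl(|w-w^j|/\delta_j(z_1)\bigr)\,\bigl(-s_j+ir_j-B(z_1)\bigr)(w-w^j),
\]
where $\delta_j$ is the distance to the endpoints of $I_j$, and $\chi_j$ is a $\mu_j$-cutoff supported in $[0,b/\eps)$ and equal to $1$ on $[0,\beta_j]$. This term vanishes for $w\notin\mathcal D$. Call the result $g^{**}$.

Where a term has been added, the differential of $g^{**}$ in $w$ is a convex combination of $B(z_1)$ and $-s_j+ir_j$, up to an error $C\mu_j$. So for small $\mu_j$ the maps $g^{**}(z_1,\cdot)$ are uniformly positive. We can take $\beta_j$ absolute for the end intervals, and depending only on $N$ for the short ones. Finally put
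\[
g(z,w)=iw+\psi(z_2)\,\bigl(g^{**}(z_1,w)-iw\bigr),
\]
where $\psi$ is Lipschitz with values in $[0,1]$, equals $1$ on $[-8,8]$ and vanishes outside $(-10,10)$. Then $g$ is Lipschitz, $g(z,\cdot)$ is uniformly positive, and $g=iw$ outside $U$.

\medskip
\emph{Step 4: property} (a).
For $0\le\theta\le1$ put $g^\theta=(1-\theta)iw+\theta g$ and
\[
f^\theta=\bigl((1-\theta)iz+\theta h,\ iw\bigr),\qquad f^{1+\theta}=(h,\ g^\theta).
\]
The maps $f^\theta+t$ are triangular, so \eqref{low} gives (a) for them. For the same reason
\[
\Xi(z,w)=\bigl(z,\ (i+t)^{-1}(g^\theta(z,w)+tw)\bigr)
\]
satisfies $|\Xi(v)-\Xi(v')|\ge c|v-v'|$, uniformly in $t$ and $\theta$. As $\Xi$ is injective and is the identity outside $U$, it maps $U$ into $U$. By \eqref{U} we get $h\circ\Xi=h$. Hence $f^{1+\theta}+t=(f^1+t)\circ\Xi$, which proves (a).

\medskip
\emph{Step 5: properties} (b) \emph{and} (c).
Put $c_j=(z^{j-1},w^{j-1})$ and
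\[
A_j(z,w)=\begin{cases}
\bigl(\ell K_j(z+w),\ \varsigma_jb\,(rz_1+iz_2)\bigr)&\text{if $I_j$ is long,}\\[2pt]
\bigl(\ell_jK_jz,\ \ell_j\beta_jw\bigr)&\text{otherwise.}
\end{cases}
\]
Then $a_j(e)=c_{j+1}$. On $P$ we have $0<z_1+w_1<1$. So $a_j(P)$ lies over the interior of $I_j$, and these sets are disjoint.

At points of $a_j(P)$ we have $|z_2|\le5+\ell_jr_j(\Lambda+1)\le8$, if $\eps$ is small and $N$ large. At those points we also have $w\in\mathcal D$ if $I_j$ is long, and $|w-w^j|<\beta_j\delta_j(z_1)$ otherwise. Consequently $a_j(P)\subset U$, and $f$ is affine on $a_j(P)$. Its linear part is $\diag(Dh_1,B_j)$ in the first case and $\diag(Dh_1,-s_j+ir_j)$ in the second. Now (c) follows from \eqref{conj} and \eqref{Bj}.

\medskip
\emph{Step 6: property} (e).
Choose the norm for which $(z_1,z_2,w_1,\hat w_2)$, with $\hat w_2=rw_2$, are orthonormal coordinates. If $I_j$ is long, $A_j/\ell$ is given in these coordinates by
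\[
(z_1,z_2,w_1,\hat w_2)\longmapsto
\Bigl(z_1+w_1,\ -s_j(z_1+w_1)+rz_2+\hat w_2,\ \varsigma_j\frac{br}{\ell}z_1,\ \varsigma_j\frac{br}{\ell}z_2\Bigr).
\]
Since $\frac1{25}\le r/\ell\le\frac4{25}$, this map and its inverse are bounded in terms of $\eps$ alone, independently of $N$.

For the other intervals, $A_j/\ell_j=\diag(K_j,\beta_j)$ in the new coordinates as well. This map and its inverse have absolute bounds for the end intervals, and bounds depending only on $N$ for the short ones. Adding the contributions of the end, long and short intervals, we find
\[
\Theta\le C\eps^m+C(\eps)\,N^{p-2m}+C(N)\,\eta^m .
\]
The corresponding bounds for $\|A_j\|$ are $C\eps$, $C(\eps)/N$ and $C\eta$. Since $p<2m$, choosing $\eps$, $N$ and $\eta$ in turn gives (e).
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thfree}]
By (a) and invariance of domain, each $f^\theta+t$ is a homeomorphism of $\C^2$. Let $\theta(y)\in[0,2]$ be Lipschitz, equal to $2$ for $|y|\le\frac12$ and to $0$ for $|y|\ge1$. (If $m=4$ there is no variable $y$, and $\theta=2$.) Define
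\[
u_1(t,x,y)=(f^{\theta(y)}+t)^{-1}(x),\qquad
\Omega=\{(t,(i+t)v,y):t\in\R,\ v\in P,\ |y|<1\}.
\]
The map $u_1$ is locally Lipschitz and equals $v$ along the line $x=f^{\theta(y)}(v)+tv$. So it satisfies \eqref{bur}. It equals $u_0$ outside $\Omega$, and it takes values in $P$ on $\Omega$.

Thus $\Delta_0=u_1-u_0$ is bounded and vanishes outside $\Omega$. Let $\nabla$ denote the differential in $(x,y)$. By (a), $|\nabla\Delta_0|\le C/(1+|t|)$. The section of $\Omega$ at time $t$ has volume at most $C(1+|t|)^4$. As $p>5$, it follows that $\nabla\Delta_0\in L^p(\R^n)$.

Consider the affine maps
\[
S_j(t,x,y)=\bigl(s_j+r_jt,\ f(c_j)+(s_j+r_jt)c_j+r_jA_jx,\ r_j\ell_jy\bigr).
\]
By the chain rule, $u\mapsto a_j\circ u\circ S_j^{-1}$ preserves \eqref{bur}. If $x=(i+t)v$ with $v\in\overline P$, then by (c) the second component of $S_j$ is $(f+s_j+r_jt)(a_j(v))$. Since $r_j\ell_j\le\frac12$, this shows that
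\[
u_1\circ S_j=a_j\circ u_0\qquad\text{on }\overline\Omega .
\]
In particular $u_1$ takes values in $a_j(P)$ on $S_j(\Omega)$. By (b), the sets $S_j(\Omega)$ are therefore disjoint subsets of $\Omega$. Define
\[
\Delta_{k+1}=\sum_jA_j\,\Delta_k\circ S_j^{-1},\qquad u_{k+1}=u_k+\Delta_k .
\]
By induction, $\Delta_k$ is locally Lipschitz and vanishes outside $\Omega$. Moreover $u_{k+1}\circ S_j=a_j\circ u_k$ on $\overline\Omega$, and $u_{k+1}=u_1$ outside the sets $S_j(\Omega)$. So every $u_k$ satisfies \eqref{bur} almost everywhere.

The summands of $\Delta_{k+1}$ are nonzero on disjoint sets. At fixed time the linear part of $S_j$ is $r_j\ell_jR_j$, and the absolute value of its full Jacobian is $r_j^{m+1}\ell_j^m|\det R_j|$. Hence (e) gives
\[
\sup\|\Delta_{k+1}\|\le\tfrac12\sup\|\Delta_k\|,\qquad
\int\|\nabla\Delta_{k+1}\|^p\le\Theta\int\|\nabla\Delta_k\|^p .
\]
So $u_k$ converges uniformly to a continuous map $u$, and $\nabla u_k$ converges in $L^p_{\rm loc}$. By \eqref{bur} the time derivatives converge as well. Thus $u$ is of class $W^{1,p}$ and solves \eqref{bur}. It is bounded on $\overline\Omega$, and
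\begin{equation}\label{self}
u=u_0\ \text{ outside }\Omega,\qquad u\circ S_j=a_j\circ u\ \text{ on }\overline\Omega .
\end{equation}

It remains to find the integral curve, which will lie in $y=0$. Consider the lines $\lambda_j(t)=f(c_j)+tc_j$ for $1\le j\le M+1$. The graphs of $\lambda_1=0$ and $\lambda_{M+1}=(i+t)e$ lie in $\partial\Omega$, and $S_j$ maps them to the graphs of $\lambda_j$ and $\lambda_{j+1}$. By \eqref{self}, every $\lambda_j$ solves $\dot x=u(t,x,0)$.

Let $x_0$ equal $\lambda_1$ for $t<0$ and $\lambda_{M+1}$ for $t\ge0$. Given $x_k$, let the graph of $x_{k+1}$ over $T_j$ be the image under $S_j$ of the graph of $x_k$ over $[-10,10]$. On the $M+1$ complementary intervals let $x_{k+1}$ follow $\lambda_1,\dots,\lambda_{M+1}$ in order. By (d) and induction, these pieces agree at the endpoints of the $T_j$. The graph of $x_k$ lies in $\overline\Omega$, and by \eqref{self} $x_k$ solves $\dot x=u(t,x,0)$ except at finitely many jumps.

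In passing from $x_k$ to $x_{k+1}$, the sum of the norms of the jumps is multiplied by at most $\sum_jr_j\|A_j\|$. This is at most $\frac12$, by (d) and (e). Therefore
\[
x_k(t)=\int_{-10}^tu(\tau,x_k(\tau),0)\,d\tau+O(2^{-k}),
\]
uniformly in $t$. The integrals are uniformly Lipschitz, so a subsequence of $x_k$ converges locally uniformly to a solution $x$ of $\dot x=u(t,x,0)$. Its velocity is $0$ for $t\le-10$ and $e$ for $t\ge10$. Thus $(t,x(t),0)$ is an integral curve of $X=(1,u,0)$ that is not a straight line.
\end{proof}

\noindent{\bf Remark:}
For $n\le p<2n-2$, Theorem~\ref{thinv} shows that this field has invariant image. So $\R^n$ is continuously fibred by straight integral curves of $X$, and the curve just found is tangent to a fibre at each of its points.

\section{Conclusions and outlook}

The Hamilton--Jacobi theorem of \cite{HJ} extends to Sobolev sections. We have found the exact range of exponents, endpoint included, in every dimension $n\geq2$ for Hamiltonian systems and for arbitrary Lagrangians. Two mechanisms limit this range. In low dimension the field can vanish at a point where the force does not. In high dimension a moving integral curve can slip from one motion to another, even for the free particle.

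One case is not settled here: regular Lagrangians with $n=4$ and $11/2\le p<6$. By Proposition~\ref{zero} only the second mechanism could act in that range, and the construction of Section~\ref{free} needs four transverse dimensions. It would also be of interest to know whether the exponent $2n-2$ can be lowered for closed forms. Example 1 shows that $3n/2$ cannot.

\end{document}
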